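\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp bounds for degree Ramsey numbers of long cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The degree Ramsey number $r_\Delta^k(H)$ is the least maximum degree of a graph whose edges cannot be $k$-coloured without creating a monochromatic copy of $H$. In 2013, Jiang, Milans and West proved that even cycles satisfy $r_\Delta^2(C_n)\le 96$ and $r_\Delta^k(C_n)\le 16k^6$. We show that $r_\Delta^2(C_n)=5$ for all large even $n$. We also determine the degree Ramsey numbers of long even cycles asymptotically in the number of colours. The answer depends on the divisors of $n$: it is $(1+o(1))\frac{2t}{t-1}k$, where $t$ is the least positive integer which does not divide $n/2$. For long odd cycles we prove an upper bound of $O(k2^k)$, which is tight up to the factor $k$. Our main tool is a lemma, proved by combining entropy and spectral arguments, which finds a cycle of prescribed length in a graph of large girth whose average degree may be arbitrarily close to two.
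\end{abstract}

\section{Introduction}

Given graphs $G$ and $H$, we write $G\xrightarrow{k}H$ if every colouring of the edges of $G$ with $k$ colours produces a monochromatic copy of $H$. By Ramsey's theorem, such a \emph{host graph} $G$ always exists, and much of graph Ramsey theory asks how small it can be. Minimising the number of vertices gives the Ramsey number, and minimising the number of edges gives the size-Ramsey number. In 1976, Burr, Erd\H{o}s and Lov\'asz \cite{BEL} proposed to minimise the maximum degree instead. This leads to the \emph{degree Ramsey number}
\[
r_\Delta^k(H)=\min\{\Delta(G): G\xrightarrow{k}H\},
\]
whose systematic study was taken up by Kinnersley, Milans and West \cite{KMW}.

Paths are well understood. Alon, Ding, Oporowski and Vertigan \cite{ADOV} showed that $r_\Delta^k(P_n)=2k$ for every $k\ge2$ and all large $n$. For the upper bound it is enough to take a $2k$-regular graph of girth at least $n$: some colour contains a cycle, and hence a path on $n$ vertices. This argument gives no control over the length of the cycle, and much less is known when the target graph is $C_n$.

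Jiang, Milans and West \cite{JMW} proved that $r_\Delta^2(C_n)\le 96$ for even $n$ and $r_\Delta^2(C_n)\le 3458$ for odd $n$. To our knowledge these bounds have not been improved, even for large $n$; see \cite{CM} for a recent account. For more colours they obtained $r_\Delta^k(C_n)\le 16k^6$ when $n$ is even, whereas decomposing the host graph into forests gives a lower bound of $2k$. The order of magnitude in $k$ is known for three short cycles. It is $k^2$ for $C_4$, by a result of Kang and Perarnau \cite{KP}, and it is $k^{3/2}$ for $C_6$ and $k^{5/4}$ for $C_{10}$, as shown by Tait \cite{Tait}. For odd cycles, a bound depending only on $k$ follows from the work of Haxell, Kohayakawa and {\L}uczak \cite{HKL}, and also from a theorem of Horn, Milans and R\"odl \cite{HMR} on blow-ups of trees. The host graph which Brada\v{c}, Dragani\'c and Sudakov \cite{BDS} constructed for the size-Ramsey problem gives $r_\Delta^k(C_n)=e^{O(k)}$ for large odd $n$.

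Our first result determines the two-colour degree Ramsey number of every sufficiently long even cycle.

\begin{theorem}\label{thm:two}
For all sufficiently large even $n$, we have $r_\Delta^2(C_n)=5$.
\end{theorem}

With many colours, long even cycles no longer behave alike. For even $n$, let $t(n)\ge2$ be the least positive integer which does not divide $n/2$.

\begin{theorem}\label{thm:even}
For every $k\ge2$ there is $n_0(k)$ such that the following hold for all even $n\ge n_0(k)$, where $t=t(n)$.
\begin{enumerate}[label=\alph*)]
\item We have
\[
(1-o(1))\frac{2t}{t-1}\,k\;\le\; r_\Delta^k(C_n)\;\le\;\frac{2t}{t-1}\,k+1,
\]
where the $o(1)$ term tends to zero as $k\to\infty$, uniformly in $n$.
\item If $t\ge 2k+2$, then $2k\le r_\Delta^k(C_n)\le 2k+1$. If moreover $k$ is even, then $r_\Delta^k(C_n)=2k+1$.
\end{enumerate}
\end{theorem}

For example, the answer is about $4k$ when $n\equiv2\pmod 4$, about $3k$ when $n\equiv\pm4\pmod{12}$, and about $8k/3$ when $n\equiv 12\pmod{24}$. In particular, for every large $k$ the sequence $r_\Delta^k(C_{2n})$ has no limit. For odd cycles, our method identifies the base of the exponential growth.

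\begin{theorem}\label{thm:odd}
For every $k\ge2$ there is $n_0(k)$ such that all odd $n\ge n_0(k)$ satisfy
\[
2^k\le r_\Delta^k(C_n)\le(12k+2)2^k.
\]
\end{theorem}

We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. The length of a walk is its number of edges, and logarithms are natural. For a matrix $A$, we denote its operator norm by $\|A\|$. If $A$ has nonnegative entries, then $\|A\|^2$ is at most the product of its largest row sum and its largest column sum. We have not tried to make $n_0(k)$ small.

\section{Proof outline}

For even cycles, the host graph is an almost regular graph of girth greater than $g\approx n^{1/5}$ on $e^{O(g)}$ vertices. After some pruning, a colour class consists of vertices of degree at least three joined by short paths, which we call threads. If the colour class has noticeably more than $\frac{t}{t-1}$ edges per vertex, then many threads have the same length $\ell<t$, and by the definition of $t$ we have $2\ell\mid n$. The main lemma says that this is enough to force a cycle of length $n$.

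To prove the lemma, we build a weighted auxiliary graph in which every edge stands for a connection that can be realised with either of two lengths, $p$ and $p+2\ell$. It then suffices to find an auxiliary cycle of roughly the right length, and to choose one of the two lengths on each edge. Reductions of this kind were used by Brada\v{c}, Dragani\'c and Sudakov \cite{BDS}, where the two options are the two arcs of a short cycle, and are related to the adjusters of Liu and Montgomery \cite{LM}. Our host graph has no short cycles, so we obtain the two options from the non-backtracking random walk. An entropy estimate shows that, from a typical starting vertex, the position of the walk after $g^2$ steps hardly depends on its first step. Applying this at both ends of a thread of length $\ell$, we find that the distributions at times $p$ and $p+2\ell$ nearly agree. The same estimate lets us prescribe the first and last edge of every connection, so the auxiliary graph can be taken to be undirected. Its closed walks of even length can therefore be counted using eigenvalues, and almost all of them give cycles.

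For two colours, the density argument alone gives an upper bound of $9$. To reach $5$, we consider both colours together and show that a colouring without a monochromatic $C_n$ forces the host graph to be almost bipartite. For odd cycles, we apply the main lemma to an auxiliary graph defined on a union of cliques.

The lower bound in Theorem~\ref{thm:even}~a) comes from a decomposition of an arbitrary graph into subgraphs in which all cycle lengths are divisible by $2t$. The exact lower bounds use Edmonds' branching theorem.

We prove the main lemma in Section~\ref{sec:main} and construct the host graphs in Section~\ref{sec:host}. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds, and Section~\ref{sec:concl} lists some open problems.

\section{Cycles of prescribed length in graphs of large girth}\label{sec:main}

\begin{defn}
A \emph{branch vertex} is a vertex of degree at least three. A \emph{thread} is a path of positive length whose ends are branch vertices and whose inner vertices have degree two. A graph is \emph{$L$-branching} if all its degrees are at least two, its girth is greater than $L$, and every path on $L$ vertices contains a branch vertex.
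\end{defn}

In an $L$-branching graph, the threads have length at most $L$ and partition the edge set. Such subgraphs are obtained by a simple pruning.

\begin{lemma}\label{lem:core}
Every graph $F_0$ of girth greater than $L$ has a possibly empty $L$-branching subgraph $F$ with the following property. Apart from at most $v(F_0)/L$ exceptional edges, each edge outside $F$ can be assigned to one of its endpoints outside $F$, so that no vertex receives two edges. In particular,
\[
e(F)-v(F)\ge e(F_0)-v(F_0)-v(F_0)/L.
\]
\end{lemma}

\begin{proof}
Apply the following two operations for as long as possible. If a vertex has degree at most one, delete it and assign to it its edge, if it has one. If there is a path of $L$ vertices which all have degree two, delete these vertices. This removes $L+1$ edges, of which we assign $L$ to the deleted vertices and declare one exceptional. The second operation is applied at most $v(F_0)/L$ times.
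\end{proof}

We call $F$ an \emph{$L$-core} of $F_0$. We can now state the main lemma. The family $\cX$ is needed only for odd cycles.

\begin{lemma}\label{lem:main}
For every integer $K\ge3$, the following holds for all sufficiently large $g$. Let $F$ be a $K$-branching graph on $v$ vertices, $0<v\le K^g$, with maximum degree at most $K$ and girth greater than $g$. Suppose that $F$ has at least $v/K$ threads of length $\ell$. Then $F$ contains a cycle of length $n$ for every $n\in[g^5,g^6]$ divisible by $2\ell$.

Moreover, let $\cX$ be a family of subsets of $V(F)$, each of size at most $K$, such that every vertex lies in at most $K$ of them. Then the cycle can be chosen so that no member of $\cX$ contains two of its vertices whose distance along the cycle is at least $g$.
\end{lemma}

The rest of this section is devoted to the proof. Asymptotic notation refers to $g\to\infty$, and implied constants depend only on $K$. Note that $\ell\le K$. We add all singletons to $\cX$, after which every vertex lies in at most $K+1$ sets.

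\subsection{Setting up}

An \emph{arc} is an edge of $F$ with a direction, and $\bar e$ denotes the reverse of the arc $e$. Put $P(e,f)=1/(\deg(x)-1)$ if $e$ enters a vertex $x$, $f$ leaves $x$ and $f\ne\bar e$, and put $P(e,f)=0$ otherwise. This is the transition matrix of the non-backtracking random walk. It is doubly stochastic and satisfies $P(e,f)=P(\bar f,\bar e)$. For a walk $\omega$ with arcs $e_1,\dots,e_j$, let
\[
P(\omega)=\prod_{i<j}P(e_i,e_{i+1}).
\]
Thus $P^{j-1}(e,f)$ is the sum of $P(\omega)$ over all walks of length $j$ with first arc $e$ and last arc $f$.

Let $j_0=\lfloor g/2\rfloor$ and $\delta=2^{-\lfloor j_0/K\rfloor}$. Then
\begin{equation}\label{eq:spread}
P^j(e,f)\le\delta\qquad\text{for all arcs $e,f$ and all } j\ge j_0.
\end{equation}
Indeed, by the girth condition there is at most one non-backtracking walk of length $j_0+1$ with first arc $e$ and last arc $f$. Its inner vertices form a path, so at least $\lfloor j_0/K\rfloor$ of them are branch vertices. This proves \eqref{eq:spread} for $j=j_0$, and for larger $j$ every entry of $P^j$ is an average of entries of $P^{j_0}$.

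For branch vertices $a$ and $b$, let $M_j(a,b)$ and $m_j(a,b)$ be the maximum and the minimum of $P^{j-1}(e,f)$ over all arcs $e$ leaving $a$ and all arcs $f$ entering $b$. Reversing walks shows that both are symmetric in $a$ and $b$. Write $\gamma_j=M_j-m_j$. The next claim uses the entropy method for random walks, as in \cite{KV,BDKY}.

\begin{claim}\label{cl:entropy}
If $j>g^2$, then $\sum_{a,b}\gamma_j(a,b)=O(v/\sqrt g)$.
\end{claim}

\begin{proof}
Let $Y_0,Y_1,\dots$ be the Markov chain with transition matrix $P$, started at a uniformly random arc. It is stationary. Put $h_i=H(Y_i\mid Y_0)$, where $H$ denotes entropy, so that $h_0=0$ and $h_i\le\log(Kv)=O(g)$. By the Markov property and stationarity, $H(Y_i\mid Y_0,Y_1)=h_{i-1}$, and hence
\[
h_i-h_{i-1}=I(Y_1;Y_i\mid Y_0).
\]
By the data processing inequality, this mutual information is non-increasing in $i$. Therefore $I(Y_1;Y_j\mid Y_0)\le h_j/j=O(1/g)$.

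The quantity $I(Y_1;Y_j\mid Y_0)$ is the expected relative entropy of $P^{j-1}(Y_1,\cdot)$ with respect to $P^j(Y_0,\cdot)$. By the inequalities of Pinsker and Jensen, the expected $\ell_1$-distance between these distributions is $O(1/\sqrt g)$. Every possible value of $(Y_0,Y_1)$ has probability at least $1/(K^2v)$, so
\[
\sum_{e_0,e:\,P(e_0,e)>0}\bigl\|P^{j-1}(e,\cdot)-P^j(e_0,\cdot)\bigr\|_1=O(v/\sqrt g).
\]
Two arcs $e,e'$ leaving the same branch vertex have a common predecessor $e_0$, which uses a third edge at that vertex. Hence the sum of $\|P^{j-1}(e,\cdot)-P^{j-1}(e',\cdot)\|_1$ over all such pairs is $O(v/\sqrt g)$. By reversal, so is the sum of $\|P^{j-1}(\cdot,f)-P^{j-1}(\cdot,f')\|_1$ over all pairs of arcs entering the same branch vertex. We can pass from a pair of arcs attaining $M_j(a,b)$ to a pair attaining $m_j(a,b)$ by changing one arc at a time, so the claim follows from the triangle inequality.
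\end{proof}

\subsection{Connections with two possible lengths}

\begin{claim}\label{cl:W}
There is an integer $p$ with $g^2<p\le g^2+K$ such that the symmetric matrix
\[
W(a,b)=\min\{m_p(a,b),\,m_{p+2\ell}(a,b)\},
\]
indexed by the branch vertices, has largest eigenvalue at least $1/(2K^4)$.
\end{claim}

\begin{proof}
Let $S$ be the set of ends of threads of length $\ell$, so that $|S|\ge v/K^2$. From each $a\in S$, start the random walk along some fixed arc. Among any $K$ consecutive vertices of the walk there is a branch vertex. So for some $p$ in the given range, the expected number of these $|S|$ walks whose $p$th arc enters a branch vertex is at least $|S|/K$. As at most $K$ arcs enter any vertex,
\[
\sum_{a\in S}\sum_b M_p(a,b)\ge |S|/K^2\ge v/K^4.
\]

Now let $a\in S$, and choose a thread of length $\ell$ from $a$ to some vertex $a'$. A walk which enters this thread at $a$ must follow it to $a'$ and then leave $a'$. Therefore $M_{j+\ell}(a,b)\ge m_j(a',b)$ for all $j$ and $b$, and the same holds with $a$ and $a'$ interchanged. Using each of these once gives
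\begin{align*}
m_{p+2\ell}(a,b)&\ge m_{p+\ell}(a',b)-\gamma_{p+2\ell}(a,b)\\
&\ge m_p(a,b)-\gamma_{p+\ell}(a',b)-\gamma_{p+2\ell}(a,b).
\end{align*}
Consequently,
\[
W(a,b)\ge M_p(a,b)-\gamma_p(a,b)-\gamma_{p+\ell}(a',b)-\gamma_{p+2\ell}(a,b).
\]
Sum this over all $a\in S$ and all $b$. Each vertex plays the role of $a'$ at most $K$ times, so by Claim~\ref{cl:entropy} the entries of $W$ add up to at least $(K^{-4}-o(1))v$. Evaluating the quadratic form of $W$ on the all-ones vector completes the proof.
\end{proof}

By \eqref{eq:spread}, every entry of $W$ is at most $\delta$. Since $P$ is stochastic, every row and column of $W$ has sum at most one.

At each branch vertex $a$, fix an arc $a^+$ leaving $a$ and an arc $a^-$ entering $a$ which lie on different edges. A \emph{piece} from $a$ to $b$ is a non-backtracking walk of length $j\in\{p,p+2\ell\}$ with first arc $a^+$ and last arc $b^-$. We give such a piece $\omega$ the weight
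\[
\mu(\omega)=P(\omega)\cdot\frac{W(a,b)}{P^{j-1}(a^+,b^-)}\le P(\omega).
\]
For each of the two lengths, the pieces of that length from $a$ to $b$ have total weight exactly $W(a,b)$.

\subsection{Closing the cycle}

Let $q$ be the largest multiple of $2\ell$ with $qp\le n$. Then $g^3/2\le q\le g^4$. As $2\ell\mid n$, we have $n-qp=2\ell r$ for an integer $r$ with $0\le r<p\le q$. We may therefore fix lengths $p_1,\dots,p_q\in\{p,p+2\ell\}$ which add up to $n$.

A \emph{necklace} is a sequence of pieces $\omega_1,\dots,\omega_q$ of lengths $p_1,\dots,p_q$, each ending at the vertex where the next one starts, with indices taken modulo $q$. By the choice of the arcs $a^\pm$, a necklace is a closed non-backtracking walk of length $n$. Its weight is $\prod_i\mu(\omega_i)$. If $\lambda_1\ge\lambda_2\ge\dots$ are the eigenvalues of $W$, then the total weight of all necklaces is
\[
Z=\tr W^q=\sum_y\lambda_y^q\ge\lambda_1^q>0,
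\]
because $q$ is even. By H\"older's inequality, Claim~\ref{cl:W} and the bound $v\le K^g$, for $0\le j\le6$ we have
\begin{equation}\label{eq:holder}
\sum_y|\lambda_y|^{q-j}\le v^{j/q}Z^{1-j/q}\le v^{j/q}\lambda_1^{-j}Z=O(Z).
\end{equation}

A \emph{conflict} in a walk is a pair of positions, at distance at least $g$ along the walk, whose vertices lie in a common member of $\cX$. In a necklace, distances are measured cyclically. Two positions at a smaller distance carry different vertices by the girth condition. As $\cX$ contains all singletons, a necklace without conflicts is a cycle with the required properties. We show that the necklaces with a conflict have total weight $o(Z)$. Bounding degenerate closed walks in terms of slightly shorter closed walks is a strategy used by Janzer \cite{Janzer}.

\medskip\noindent\textbf{Conflicts within three consecutive pieces.}
Fix $i$. Let $B(a,b)$ be the total weight of the triples of consecutive pieces, of lengths $p_i,p_{i+1},p_{i+2}$, which form a walk from $a$ to $b$ with a conflict. The weight of a triple forming a walk $\omega$ is at most $K^2P(\omega)$.

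Consider the random walk started at $a^+$, and two positions at distance at least $g$. Once the earlier one is revealed, there are $O(1)$ arcs which would create a conflict at the later one. By \eqref{eq:spread}, this happens with probability $O(\delta)$. There are $O(p^2)$ pairs of positions, so the row sums of $B$ are $O(p^2\delta)$. Its column sums are at most one, since $B\le W^3$ entrywise. Thus $\|B\|=O(p\sqrt\delta)$, and by \eqref{eq:holder} the necklaces with a conflict inside these three pieces have weight
\begin{equation}\label{eq:near}
\tr(BW^{q-3})\le\|B\|\sum_y|\lambda_y|^{q-3}=O(p\sqrt\delta\,Z).
\end{equation}

\medskip\noindent\textbf{Conflicts between distant pieces.}
For $X\in\cX$, let $W_X(a,b)$ be the total weight of the pieces from $a$ to $b$, of either length, which meet $X$. Put $A_X=WW_XW$. As $P$ is doubly stochastic, the sum of $P(\omega)$ over the walks of a given length with a given arc in a given position is one. So the entries of $W_X$ add up to $O(p)$. Since the entries of $W$ are at most $\delta$ and its row and column sums are at most one, all row and column sums of $A_X$ are $O(p\delta)$.

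Each piece meets $O(p)$ members of $\cX$, so $\sum_XW_X\le O(p)W$ entrywise. Hence all row and column sums of $\sum_XA_X$ are $O(p)$. Combining the two bounds, the symmetric matrix
\[
T=\sum_{X\in\cX}\bigl(A_XA_X^{\mathsf T}+A_X^{\mathsf T}A_X\bigr)
\]
has row sums $O(p^2\delta)$, and so $\|T\|=O(p^2\delta)$.

Fix indices $i,i'$ at cyclic distance at least three. The necklaces in which both $\omega_i$ and $\omega_{i'}$ meet $X$ have weight at most $\tr(A_XW^\alpha A_XW^\beta)$, for some $\alpha,\beta\ge0$ with $\alpha+\beta=q-6$. Let $(c_{yz})$ be the matrix of $A_X$ in an orthonormal eigenbasis of $W$. As $q-6$ is even,
\begin{align*}
\tr(A_XW^\alpha A_XW^\beta)&=\sum_{y,z}c_{yz}c_{zy}\lambda_z^\alpha\lambda_y^\beta
\le\sum_{y,z}\frac{c_{yz}^2+c_{zy}^2}{2}\bigl(\lambda_y^{q-6}+\lambda_z^{q-6}\bigr)\\
&=\tr\bigl((A_XA_X^{\mathsf T}+A_X^{\mathsf T}A_X)W^{q-6}\bigr).
\end{align*}
Summing over $X$ and using \eqref{eq:holder}, the necklaces with a conflict between $\omega_i$ and $\omega_{i'}$ have weight at most
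\begin{equation}\label{eq:far}
\tr(TW^{q-6})=O(p^2\delta Z).
\end{equation}

Every conflict is of one of these two kinds. By \eqref{eq:near} and \eqref{eq:far}, the necklaces with a conflict have total weight $O(qp\sqrt\delta+q^2p^2\delta)Z$. This is $o(Z)$, because $p$ and $q$ are polynomial in $g$ while $\delta=2^{-\Omega(g)}$. Lemma~\ref{lem:main} follows. \qed

\section{Host graph}\label{sec:host}

The \emph{incidence graph} of a hypergraph joins each vertex to the hyperedges containing it. We say that the hypergraph has girth greater than $g$ if its incidence graph has girth greater than $2g$. For graphs this agrees with the usual definition. All our host graphs come from the following standard random construction. Its last assertion is a weak form of a result of Bollob\'as \cite{Bol}.

\begin{lemma}\label{lem:host}
Fix integers $m,d\ge2$, let $g$ be large and put $N=100m(2md)^{2g}$. There is an $m$-uniform hypergraph on $N$ vertices with maximum degree at most $d$, girth greater than $g$ and $(1-o(1))dN/m$ edges. For $m=2$ and $d=5$, we may also require that it has no independent set of size $0.49N$.
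\end{lemma}

\begin{proof}
Take the parts of $d$ independent uniformly random partitions of $[N]$ into sets of size $m$. To a cycle of length $2j$ in the incidence graph, associate its sequence of $j$ vertices and, for each two consecutive ones, the partition in which they share a part. Pairs which use the same partition are disjoint. So for $j\le g$, the expected number of such cycles is at most
\[
N^jd^j\Bigl(\frac{m}{N-2g}\Bigr)^j\le(2md)^j.
\]
With high probability there are $o(N)$ of them in total, and we delete one hyperedge from each.

Now let $m=2$ and $d=5$, and fix a set $U$ of size $0.48N$. In one of the five matchings, reveal the partners of $0.4N$ vertices of $U$ one at a time. If the first $i$ partners lie outside $U$, then so does the next one with probability $(0.52N-i)/(N-2i-1)\le0.61$. Hence, before the deletions, the expected number of independent sets of size $0.48N$ is at most $2^N\cdot0.61^{2N}=o(1)$. Deleting $o(N)$ edges increases the independence number by $o(N)$.
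\end{proof}

\section{Proofs of the upper bounds}\label{sec:upper}

Throughout this section, $k$ is fixed, $n$ is large and $g=\lfloor n^{1/5}\rfloor$, so that $g^5\le n$ and $2n\le g^6$. We always apply Lemma~\ref{lem:main} with a constant $K$ which is sufficiently large in terms of $k$.

\subsection{Even cycles}

Let $n$ be even, $t=t(n)$ and $d=\lfloor 2tk/(t-1)\rfloor+1\le4k+1$. We show that $r_\Delta^k(C_n)\le d$. This gives both upper bounds in Theorem~\ref{thm:even}, since $d=2k+1$ when $t\ge2k+2$.

Observe that $d-2tk/(t-1)\ge1/(4k)$. Indeed, this difference is a positive multiple of $1/(t-1)$, and it exceeds $1/2$ if $t-1>4k$. Let $G$ be the graph given by Lemma~\ref{lem:host} with $m=2$. In any $k$-colouring of $G$, the largest colour class $F_0$ satisfies
\[
e(F_0)\ge(1-o(1))\frac{dN}{2k}\ge\Bigl(\frac{t}{t-1}+\frac1{9k^2}\Bigr)N.
\]
Put $L=20k^2$ and let $F$ be an $L$-core of $F_0$.

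Suppose that for every $\ell<t$, fewer than $N/L^3$ threads of $F$ have length $\ell$. Since all threads have length at most $L$, those shorter than $t$ then contain at most $N/L$ edges. Every other thread has at most $t/(t-1)$ edges per inner vertex. Outside $F$ there is at most one edge per vertex, apart from at most $N/L$ exceptional edges. Altogether,
\[
e(F_0)\le\Bigl(\frac{t}{t-1}+\frac2L\Bigr)N,
\]
a contradiction. So for some $\ell<t$, at least $N/L^3$ threads have length $\ell$. By the definition of $t$ we have $2\ell\mid n$, and Lemma~\ref{lem:main} gives a copy of $C_n$ in $F$. \qed

\subsection{Two colours}

Let $n$ be even and let $G$ be the graph given by Lemma~\ref{lem:host} with $m=2$ and $d=5$. Suppose that $G$ has a $2$-colouring with no monochromatic $C_n$. Put $L=10^4$ and $\eta=10^{-3}$, and let $F_1,F_2$ be $L$-cores of the two colour classes. By Lemma~\ref{lem:main} with $\ell=1$, each core has fewer than $N/L$ edges joining two of its branch vertices.

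Define the \emph{charge} of a vertex to be the sum of its degrees in $F_1$ and $F_2$, plus twice the number of edges assigned to it in Lemma~\ref{lem:core}. Every edge which is not exceptional contributes two to the total charge, which is therefore at least $(5-\eta)N$.

Let $U$ be the set of vertices which are branch vertices of neither core. Each colour contributes at most two to the charge of such a vertex, so its charge is at most four. As $\Delta(G)\le5$, a vertex outside $U$ is a branch vertex of exactly one core, and it receives at most one assigned edge. So its charge is at most six. If it equals six, then the vertex has degree four in one core and does not belong to the other. Let $X$ be the set of vertices of charge six, let $Y=V(G)\setminus(U\cup X)$, and write $uN,xN,yN$ for the sizes of $U,X,Y$. From $4u+6x+5y\ge5-\eta$ and $u+x+y=1$ we obtain
\begin{equation}\label{eq:ux}
u-x\le\eta.
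\end{equation}

Call an end of an edge of $F_i$ \emph{heavy} if it is at a branch vertex of $F_i$, and \emph{light} otherwise. There are at least $(4x+3y)N$ heavy ends. All but at most $\eta N$ of them belong to edges whose other end is light. There are no light ends in $X$, and at most $2yN$ in $Y$. Hence at least $(4x+y-\eta)N$ edges of the cores join $U$ to its complement. Each of them contributes one to the charge of $U$, and each edge inside $U$ which is not exceptional contributes two. It follows that
\[
4uN\ge(4x+y-\eta)N+2e(G[U])-\eta N.
\]
Together with \eqref{eq:ux}, this gives
\[
0\le y+2e(G[U])/N\le4(u-x)+2\eta\le6\eta.
\]
In particular $y\le6\eta$ and $x\le u+\eta/2$, so $u\ge1/2-4\eta$. Also $e(G[U])\le3\eta N$. Removing one endpoint of every edge of $G[U]$ leaves an independent set of size at least $(1/2-7\eta)N>0.49N$. This contradiction proves the upper bound in Theorem~\ref{thm:two}. \qed

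\subsection{Odd cycles}

Here we use two ideas from \cite{BDS}. The host graph is a union of cliques placed on a hypergraph of large girth, and a pair of almost antipodal vertices on a monochromatic odd cycle is used to change the length of a path by one. We take many such pairs from each clique, and we allow their cycles to have different lengths.

Let $m=2^{k+1}$ and $d=6k+1$, and let $\cH$ be the hypergraph given by Lemma~\ref{lem:host}. Form $G$ by replacing each hyperedge with a clique, so that $\Delta(G)<dm=(12k+2)2^k$. Fix a $k$-colouring of $G$. A union of $k$ bipartite graphs is $2^k$-colourable, so every clique on more than $2^k$ vertices contains a monochromatic odd cycle. In each hyperedge, we can therefore greedily find vertex-disjoint monochromatic odd cycles covering at least $m/2$ vertices.

On such a cycle $z_0z_1\dots z_{2a}$, choose the $a$ disjoint pairs $\{z_i,z_{i+a}\}$ with $0\le i<a$. The cycle joins each of them by a path of length $a$ and by a path of length $a+1$. Since $a\ge(2a+1)/3$, every hyperedge contains at least $m/6$ chosen pairs. Hence some colour, say red, accounts for at least $(1+\frac1{7k})N$ pairs.

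Build an auxiliary graph $F_0$ as follows. Start with $V(G)$ and no edges. For every red pair, coming from a cycle of length $2a+1$, add a path of length $2a$ with new inner vertices which joins the two vertices of the pair. We call these paths \emph{links}. Then $\Delta(F_0)\le d$, $v(F_0)\le dmN$ and $e(F_0)-v(F_0)\ge N/(7k)$. Links from the same hyperedge are disjoint, so a path or cycle made of links gives a non-backtracking walk in the incidence graph of $\cH$. In particular, $F_0$ has girth greater than $g$.

Put $L=14kdm$ and let $F$ be an $L$-core of $F_0$. The number of its threads is at least $e(F)-v(F)\ge N/(14k)$, so at least $N/(14kL)$ of them have the same length $\ell\le L$. Let $n'$ be the largest multiple of $\ell$ not exceeding $n$. For $x\in V(G)$, let $X_x$ be the set of vertices of $F$ which lie on a link whose hyperedge contains $x$. The sizes of these sets, and the number of them containing any one vertex, are bounded in terms of $k$. Applying Lemma~\ref{lem:main} to this family gives a cycle $Q$ of length $2n'$ in $F$. It is a union of at least $n'/m\ge L$ links.

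Suppose that the hyperedges $E,E'$ of two different links of $Q$ have a common vertex $x$. Then these links are at distance less than $g$ along $Q$. The part of $Q$ between them gives a non-backtracking walk from $E$ to $E'$ in the incidence graph, of positive length at most $g+2$. As the incidence graph has girth greater than $2g$, this walk must be $E,x,E'$. In other words, the two links are consecutive and $x$ is their common end.

So if we replace each link of $Q$ by either of its two red paths, we obtain a red cycle in $G$. Always taking the shorter path gives length $n'$. Taking the longer path for exactly $n-n'<L$ links gives a red $C_n$. This proves the upper bound in Theorem~\ref{thm:odd}. \qed

\section{Proofs of the lower bounds}\label{sec:lower}

We begin with two standard bounds. A graph of maximum degree less than $2^k$ is $2^k$-colourable, and hence is a union of $k$ bipartite graphs. This gives the lower bound in Theorem~\ref{thm:odd}. By the theorem of Nash-Williams \cite{NW}, a graph is a union of $k$ forests if every nonempty vertex set $X$ spans at most $k(|X|-1)$ edges. When the maximum degree is at most $2k-1$, this condition holds, because $X$ spans at most $\frac12|X|\min\{|X|-1,2k-1\}$ edges. Hence
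\begin{equation}\label{eq:2k}
r_\Delta^k(C_n)\ge2k\qquad\text{for all }n.
\end{equation}

\subsection{Making all cycle lengths divisible}

The random choice of vertices of large degree in the next proof is similar to the construction of star forests by Algor and Alon \cite{AA}.

\begin{lemma}\label{lem:divisible}
Fix $t\ge2$ and $\eps>0$, and let $k$ be sufficiently large. Every graph $G$ with $\Delta(G)\le(1-\eps)\frac{2t}{t-1}k$ has a $k$-edge-colouring in which the length of every monochromatic cycle is divisible by $2t$.
\end{lemma}

\begin{proof}
We may assume that $\eps\le1/t$. Put $m=t-1$ and $h=\lceil20/\eps\rceil$, and let $b$ be the largest multiple of $(m-1)!$ with $m(h+8)b\le k$. For large $k$ we have $\Delta(G)\le(1-\eps/2)\cdot2thb$.

We use the following fact twice. Suppose that each vertex has a specified set of at most $D=\Theta(k)$ neighbours, and let $s$ be fixed. Then $V(G)$ can be split into $s$ classes, each containing at most $(1+o(1))D/s$ vertices of every specified set. Indeed, in a uniformly random partition, a given specified set has more than $D/s+D^{2/3}$ vertices in some class with probability $e^{-\Omega(k^{1/3})}$, by Chernoff's bound. This event is independent of all but $O(k^2)$ of the others, so the Lov\'asz Local Lemma applies.

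First, split $V(G)$ into classes $V_1,\dots,V_m$ so that every vertex has at most
\[
d=\lfloor(1-\eps/3)\cdot2thb/m\rfloor
\]
neighbours in each class. Note that $d\ge2hb$. By K\H{o}nig's theorem, the edges between any two classes decompose into $d$ possibly empty matchings. We reserve $2hb$ of them for each pair of classes. The edges which are not reserved form a graph $G'$ with
\[
\Delta(G')\le md-2(m-1)hb\le(1-\eps/3)\cdot4hb.
\]
Orient $G'$ so that the in-degree and out-degree of each vertex differ by at most one. All out-degrees are then at most $(1-\eps/4)\cdot2hb$. Next, take a second partition of $V(G)$, into sets $A_1,B_1,\dots,A_h,B_h$, such that every vertex has at most $b$ out-neighbours in each set.

For each permutation $\sigma$ of $[m]$ and each $i\in[h]$, we use $b/(m-1)!$ colours of \emph{type} $(\sigma,i)$. This makes $mhb$ colours in total. In a colour of type $(\sigma,i)$, the \emph{level} of a vertex is $0$ if it lies in $A_i$, is $t$ if it lies in $B_i$, and otherwise is the index $j$ for which it lies in $V_{\sigma(j)}$. We distribute the edges as follows.
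\begin{itemize}
\item Any two of the classes $V_1,\dots,V_m$ are consecutive in $2(m-1)!$ permutations, and hence in $2hb$ colours. Give each of these colours one of the matchings reserved for the two classes. If the colour has type $(\sigma,i)$, discard the edges of the matching which meet $A_i\cup B_i$.
\item Fix $i$ and a vertex $x\notin A_i\cup B_i$. Among the colours whose type has second coordinate $i$, there are exactly $b$ in which $x$ has level $1$. Give the out-edges from $x$ to $A_i$ distinct colours among these. In the same way, give the out-edges from $x$ to $B_i$ distinct colours in which $x$ has level $m$. If $x\in A_i\cup B_i$, discard its out-edges to $A_i\cup B_i$.
\end{itemize}

In each colour, every edge joins consecutive levels. Moreover, a vertex of level $j\in[m]$ has at most one neighbour of level $j-1$ and at most one of level $j+1$. Along a monochromatic cycle, the level can therefore change direction only at $0$ and at $t$. So the length of the cycle is divisible by $2t$.

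It remains to colour the discarded edges. Direct each edge discarded from a matching of type $(\sigma,i)$ away from an endpoint in $A_i\cup B_i$, and keep the orientation of the other discarded edges. Every vertex lies in $A_i\cup B_i$ for just one $i$, and there are $mb$ colours with this second coordinate. So all out-degrees are at most $2mb+2b\le4mb$. A graph with out-degrees at most one is a union of two forests. Thus the discarded edges can be split into $8mb$ forests, each of which gets a new colour. We have used $m(h+8)b\le k$ colours.
\end{proof}

To deduce the lower bound in Theorem~\ref{thm:even}~a), fix $\eps>0$ and let $t=t(n)$, so that $2t\nmid n$. For the finitely many values $t\le1/\eps$, Lemma~\ref{lem:divisible} gives $r_\Delta^k(C_n)\ge(1-\eps)\frac{2t}{t-1}k$ once $k$ is large in terms of $\eps$. For $t>1/\eps$, the same inequality follows from \eqref{eq:2k}.

\subsection{Graphs of maximum degree four}

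In this subsection, two parallel edges count as a cycle of length two.

\begin{lemma}\label{lem:other}
Let $n>4000$. Every nonempty loopless multigraph $F_0$ with $e(F_0)\ge1.001\,v(F_0)$ contains a cycle whose length is not $n$.
\end{lemma}

\begin{proof}
Suppose that all cycles have length $n$. Put $L=2000$ and let $F$ be an $L$-core of $F_0$, which is nonempty by Lemma~\ref{lem:core}. Take a path in $F$ consisting of as many whole threads as possible, and let $x$ be one of its ends. There are two threads at $x$ which the path does not use, and by maximality both end on the path. Let them have lengths $a$ and $b$, and let their other ends be at distances $c$ and $c+c'$ from $x$ along the path, where $c'\ge0$. We obtain cycles of lengths $a+c$, $b+c+c'$ and $a+b+c'$. All three equal $n$, so $a=b+c'$ and $n=2a\le2L$, a contradiction.
\end{proof}

We also need the following form of Edmonds' branching theorem.

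\begin{theorem}[Edmonds \cite{Edm}]\label{thm:edmonds}
Let $R_1,R_2$ be nonempty vertex sets in a directed multigraph. Suppose that every nonempty vertex set $X$ is entered by at least $|\{i:X\cap R_i=\emptyset\}|$ edges. Then there are edge-disjoint spanning forests $B_1,B_2$ such that every component of $B_i$ contains exactly one vertex of $R_i$.
\end{theorem}

\begin{lemma}\label{lem:four}
For all sufficiently large $n$, every graph of maximum degree at most four has a $2$-edge-colouring with no monochromatic $C_n$.
\end{lemma}

\begin{proof}
Let $G$ be a counterexample with the least number $v$ of vertices. Clearly $v\ge n$. If $G$ had a cut with at most two edges, we could colour its two sides by minimality and give the edges of the cut different colours. So every cut has at least three edges, and every nonempty proper subset $X$ of $V(G)$ spans at most $\lfloor(4|X|-3)/2\rfloor=2|X|-2$ edges. As $G$ is not a union of two forests, the theorem of Nash-Williams gives $e(G)\ge2v-1$. If equality holds, then exactly two vertices have degree three, and we add an edge between them, possibly parallel to an existing one. Now $G$ is $4$-regular. All its cuts have even size, and hence have at least four edges.

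A ball of radius two has at most $17$ vertices. So we can greedily choose a set $S$ of at least $v/18$ vertices, none incident with the added edge, whose closed neighbourhoods are disjoint. Fix $S'\subseteq S$ of size $\lceil v/1000\rceil$.

Let $T_1$ be a spanning tree containing all edges incident with $S$. From $G-E(T_1)$, remove the vertices of $S$, which are isolated, and also the neighbours in $G$ of the vertices of $S'$. What remains has at most $17v/18$ vertices and at least $v-16|S'|$ edges. By Lemma~\ref{lem:other}, it contains a cycle $Q_1$ whose length is not $n$.

The cycle $Q_1$ and the stars centred at the vertices of $S'$ are pairwise disjoint. Extend their union to a connected spanning subgraph $T_2$ with exactly $v$ edges. The graph $G-E(T_2)$ has $v$ edges, and the vertices of $S'$ are isolated in it. By Lemma~\ref{lem:other} again, it contains a cycle $Q_2$ whose length is not $n$. The cycles $Q_1$ and $Q_2$ are edge-disjoint, and $G-E(Q_i)$ is connected for $i=1,2$, since it contains $T_i$.

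All degrees in $G'=G-E(Q_1)-E(Q_2)$ are even. Orient $G'$ so that every vertex has equal in-degree and out-degree. Then half of the edges of each cut point in each direction. Let $X$ be a nonempty vertex set. If $X$ avoids both cycles, then its cut in $G'$ has at least four edges, so at least two edges enter $X$. If $X$ avoids only $Q_i$, then its cut in $G'$ equals its cut in the connected graph $G-E(Q_{3-i})$, so at least one edge enters $X$.

Apply Theorem~\ref{thm:edmonds} to $G'$ with $R_i=V(Q_i)$. The graphs $Q_1\cup B_1$ and $Q_2\cup B_2$ are edge-disjoint and have $v$ edges each, so they partition $E(G)$. Their only cycles are $Q_1$ and $Q_2$. This is a colouring with no monochromatic $C_n$, a contradiction.
\end{proof}

By Petersen's $2$-factor theorem, a graph of maximum degree at most $2k$ is a union of $k$ graphs of maximum degree at most two. If $k$ is even, we can pair these up and apply Lemma~\ref{lem:four} to each pair, using two new colours each time. So $r_\Delta^k(C_n)\ge2k+1$ for all even $k$ and all large $n$. Together with \eqref{eq:2k}, this completes the proofs of Theorems~\ref{thm:two} and~\ref{thm:even}. \qed

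\section{Concluding remarks}\label{sec:concl}

We have determined the degree Ramsey numbers of long even cycles exactly for two colours, and asymptotically for many colours. Our upper bounds need $n$ to be large in terms of $k$. Some assumption of this kind is necessary in Theorem~\ref{thm:even}, since $r_\Delta^k(C_4)$ is quadratic in $k$. For two colours, however, it is known that $r_\Delta^2(C_4)=5$ \cite{KMW}, and it may be that no assumption is needed.

\begin{conjecture}
For every even $n\ge4$, we have $r_\Delta^2(C_n)=5$.
\end{conjecture}

When $k$ is odd, Theorem~\ref{thm:even}~b) leaves two possible values. To show that $2k+1$ is the right one, it would be enough to prove the analogue of Lemma~\ref{lem:four} for three colours and maximum degree six.

For odd cycles we have not determined the order of magnitude. The factor $k$ in Theorem~\ref{thm:odd} appears because the monochromatic odd cycles found in the cliques may be shared evenly among the colours. It would be interesting to decide whether $r_\Delta^k(C_n)=O(2^k)$ for all odd $n$ which are large in terms of $k$, and to find the exact value for two colours.

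\begin{thebibliography}{99}
\small

\bibitem{AA} I.~Algor and N.~Alon. The star arboricity of graphs. \emph{Discrete Mathematics}, 75:11--22, 1989.

\bibitem{ADOV} N.~Alon, G.~Ding, B.~Oporowski and D.~Vertigan. Partitioning into graphs with only small components. \emph{Journal of Combinatorial Theory, Series B}, 87:231--243, 2003.

\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Annals of Probability}, 43:2332--2373, 2015.

\bibitem{Bol} B.~Bollob\'as. The independence ratio of regular graphs. \emph{Proceedings of the American Mathematical Society}, 83:433--436, 1981.

\bibitem{BDS} D.~Brada\v{c}, N.~Dragani\'c and B.~Sudakov. Effective bounds for induced size-Ramsey numbers of cycles. arXiv:2301.10160, 2023.

\bibitem{BEL} S.~A.~Burr, P.~Erd\H{o}s and L.~Lov\'asz. On graphs of Ramsey type. \emph{Ars Combinatoria}, 1:167--190, 1976.

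\bibitem{CM} G.~Collado and D.~Mubayi. Forcing monochromatic subdivisions. arXiv:2609.00636, 2026.

\bibitem{Edm} J.~Edmonds. Edge-disjoint branchings. In \emph{Combinatorial Algorithms}, pages 91--96. Algorithmics Press, 1973.

\bibitem{HKL} P.~E.~Haxell, Y.~Kohayakawa and T.~{\L}uczak. The induced size-Ramsey number of cycles. \emph{Combinatorics, Probability and Computing}, 4:217--239, 1995.

\bibitem{HMR} P.~Horn, K.~G.~Milans and V.~R\"odl. Degree Ramsey numbers of closed blowups of trees. \emph{Electronic Journal of Combinatorics}, 21(2), 2014.

\bibitem{Janzer} O.~Janzer. Rainbow Tur\'an number of even cycles, repeated patterns and blow-ups of cycles. \emph{Israel Journal of Mathematics}, 253:813--840, 2023.

\bibitem{JMW} T.~Jiang, K.~G.~Milans and D.~B.~West. Degree Ramsey numbers for cycles and blowups of trees. \emph{European Journal of Combinatorics}, 34:414--423, 2013.

\bibitem{KV} V.~A.~Kaimanovich and A.~M.~Vershik. Random walks on discrete groups: boundary and entropy. \emph{Annals of Probability}, 11:457--490, 1983.

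\bibitem{KP} R.~J.~Kang and G.~Perarnau. Decomposition of bounded degree graphs into $C_4$-free subgraphs. \emph{European Journal of Combinatorics}, 44:99--105, 2015.

\bibitem{KMW} W.~B.~Kinnersley, K.~G.~Milans and D.~B.~West. Degree Ramsey numbers of graphs. \emph{Combinatorics, Probability and Computing}, 21:229--253, 2012.

\bibitem{LM} H.~Liu and R.~Montgomery. A solution to Erd\H{o}s and Hajnal's odd cycle problem. \emph{Journal of the American Mathematical Society}, 36:1191--1234, 2023.

\bibitem{NW} C.~St.~J.~A.~Nash-Williams. Decomposition of finite graphs into forests. \emph{Journal of the London Mathematical Society}, 39:12, 1964.

\bibitem{Tait} M.~Tait. Degree Ramsey numbers for even cycles. \emph{Discrete Mathematics}, 341:104--108, 2018.

\end{thebibliography}

\end{document}
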